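\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
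\newcommand{\sX}{\mathsf{X}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Hodge numbers of relative Hilbert schemes]{Hodge numbers of relative Hilbert schemes\\ of reduced curves on Abelian and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hodge numbers of the relative Hilbert schemes of points over a general linear system of reduced curves in an ample class on an Abelian or K3 surface. The class need not be minimal or primitive. The Hilbert schemes may then be singular, but we show that their cohomology is pure. This refines and extends the formula of G\"ottsche and Shende for the $\chi_{-y}$ genus, and contains the formula of Kawai and Yoshioka for complete linear systems on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 or Abelian surface, and $L$ a nontrivial effective line bundle, which in the Abelian case we always take to be ample. Put $g=L^2/2+1$. Given a linear subsystem $B\subset |L|$ of dimension $\delta$ and codimension $k$, the relative Hilbert scheme $\cC_B^{[n]}$ parameterizes pairs $Z\subset C$ with $C\in B$ and $Z$ of length $n$. The Euler numbers of these spaces count nodal curves \cite{KST}, and their $\chi_{-y}$ genera define refined counts \cite{GS1}.

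When $L$ has minimal degree and $B$ is general, the $\cC_B^{[n]}$ are smooth. Kawai and Yoshioka \cite{KY} found their Hodge numbers for the complete system on a K3 surface. For subsystems, Maulik, Pandharipande and Thomas \cite{MPT} found the Euler numbers on K3 surfaces, and G\"ottsche and Shende \cite{GS2} found the $\chi_{-y}$ genera on both kinds of surface. We compute all the Hodge numbers, first whenever the Hilbert schemes are smooth, and then for every general system of reduced curves.

For a projective variety $V$ with pure cohomology, set
\[
\overline h(V):=\sum_{p,q}(-1)^{p+q}h^{p,q}(V)\,s^{p+q-\dim V}w^{p-q}.
\]
At $s=w=y^{1/2}$ this is the normalized genus $\overline\chi_{-y}(V)$. We abbreviate $\br a=a+a^{-1}$ and write
\[
Z(B):=\sum_{n\ge0}\overline h(\cC_B^{[n]})\,t^{n+1-g},\qquad x:=\br t-\br s,\qquad \mu:=w-w^{-1}.
\]
For a sum of monomials $f=\sum c_u u$, let $\Exp f=\prod(1-u)^{-c_u}$, and define $\Sym^rf$ by $\Exp(fz)=\sum_r z^r\Sym^rf$. If $\gamma$ is a curve class and $f$ a series in $q$, then $[f]_\gamma$ denotes the coefficient of $q^{\gamma^2/2}$.

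\begin{defn}
Let $\Pi(q):=\Exp\bigl(e\,q/(1-q)\bigr)$, where $e$ and a further series $\Phi$ are given by
\begin{align*}
e&:=\br s\br t+\br w^2+16, & \Phi&:=q^{-1}\Pi(q) &&\text{(K3)},\\
e&:=(\br s-\br w)(\br t-\br w), & \Phi&:=\frac{\br t-\br w}{\br s-\br w}\sum_{d\ge1}J_2(d)\bigl(\Pi(q^d)-1\bigr)&&\text{(Abelian)}.
\end{align*}
Here $J_2(d)$ is the number of elements of order $d$ in $(\Z/d)^2$. Put $\Phi_0:=\Phi|_{s=w}$ and
\[
\E:=\Exp\Bigl(\mu\,(\br t-\br w)\frac{q}{(1-q)^2}\Bigr),\qquad \X:=\frac{w(1-\E)}{1-w^2\E}.
\]
Finally, define a linear operator by
$\Lambda_kf:=\sum_{a\ge1}(\br{s^a}-\br{w^a})\Coeff_{s^{a+k}}f$.
\end{defn}

The series $\X$ is that of \cite{GS2}, and $\Phi_0/(\br t-\br w)$ is the series called $\mathbb K$, respectively $\mathbb A$, there. In the Abelian case one sees this from $\sum_{d|n}J_2(d)=n^2$, which gives
\begin{equation}\label{eq:phi0}
\Phi_0=\frac{\br t-\br w}{\mu}\;q\frac{d}{dq}\log\E .
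\end{equation}
Thus \cite[Thms.~2, 5, 6]{GS2} say that, if $H^1(L)=0$,
\begin{equation}\label{eq:GS}
(\br t-\br w)\sum_{n\ge0}\overline\chi^{\,\mathrm{vir}}_{-y}(\cC_B^{[n]})\,t^{n+1-g}=[\X^k\Phi_0]_L,\qquad y=w^2 .
\end{equation}
The genus here is formed with the virtual tangent bundle of $\cC_B^{[n]}$, viewed as the zero locus of a section of $L^{[n]}\boxtimes\oO(1)$ on $S^{[n]}\times B$. It is the usual genus when $\cC_B^{[n]}$ is smooth of dimension $n+\delta$. Our first result lifts \eqref{eq:GS} to Hodge polynomials.

\begin{thm}\label{thm:smooth}
Let $L$ be ample, and let $B\subset|L|$ be any linear subsystem of codimension $k$ for which all the $\cC_B^{[n]}$ are smooth. Then
\[
x\,Z(B)=\bigl[\,\X^k\Phi_0+\Lambda_k\Phi\,\bigr]_L .
\]
For $k=0$ the right side is $[\Phi]_L$.
\end{thm}

For example, a general pencil of plane sections of a very general quartic surface gives a threefold $\cC_B^{[2]}$ with $h^{3,0}=5$ and $h^{2,1}=53$.

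\begin{rem}
A formula for $\overline h(\cC^{[n]}_{|L|})$ on an Abelian surface, for $n\neq g-1$, is stated at the end of \cite[\S3]{GS2}. It equates the Hodge numbers of moduli of sheaves with fixed determinant with those of Hilbert schemes of $S$. This omits terms which are invisible to $\chi_{-y}$, and Theorem~\ref{thm:smooth} corrects it. For $g=n=3$ that formula gives $b_2=14$, whereas $b_2=17$. The discrepancy can be seen directly from the decomposition theorem for $\cC^{[3]}\to\PP^1$. The universal curve is $S$ blown up at four points, so the local system $H^1(C)$ contributes $8$ classes. There are at least $7$ invariants in $\bigwedge^2H^1(C)$, and two further classes come from constant sheaves.
\end{rem}

The proof goes through compactified Jacobians. Call a sheaf \emph{stable} if it is pure of dimension one, has $\chi=1$, and its proper subsheaves have $\chi\le0$. For $\chi=1$ this is both stability and semistability, for every polarization. The stable sheaves with determinant $L$ therefore form a smooth projective variety $M_L$ \cite{Mu}, with a support map $\pi:M_L\to|L|$. We write $M_B=\pi^{-1}(B)$.

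Let $X$ be a smooth projective variety with a $(1,1)$-class $\ell$. Decompose $H^*(X,\C)$ into bihomogeneous Jordan strings $\alpha,\ell\alpha,\dots,\ell^b\alpha$, and give a string with $\alpha\in H^{p,q}$ the value
\[
(-1)^{p+q}\,w^{p-q}\,t^{\,p+q+b-\dim X}\,(s^{-b}+s^{2-b}+\dots+s^b).
\]
Let $F(X)$ be the sum of these values. For $X=M_B$ we take for $\ell$ the hyperplane class of $B$; then $F$ records the Hodge numbers together with the perverse filtration.

We call a class in the N\'eron--Severi group \emph{connected} if it contains a reduced connected curve. Ample classes are connected. On an Abelian surface, $K(\gamma)$ denotes the kernel of the homomorphism $\phi_\gamma:S\to\widehat S$ defined by $\gamma$.

\begin{thm}\label{thm:complete}
Suppose the class of $L$ is connected. If $S$ is a K3 surface, $F(M_L)=[\Phi]_L$. If $S$ is Abelian,
\[
F(M_L)=\frac{\br t-\br w}{\br s-\br w}\sum_{\kappa\in K(L)}\bigl[\Pi(q^{\ord\kappa})\bigr]_L ,
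\]
which equals $[\Phi]_L$ when $L$ is primitive.
\end{thm}

\begin{thm}\label{thm:jac}
Suppose the class of $L$ is connected and $B$ is transverse to $\pi$, as a general $B$ is. Assume that every member of $B$ is reduced, or that $L$ is ample and primitive. Then
\[
F(M_B)=[\X^k\Phi_0]_L+\Lambda_kF(M_L).
\]
\end{thm}

We now drop the smoothness assumption of Theorem~\ref{thm:smooth}, which fails as soon as $B$ has a reducible member (Lemma~\ref{lem:integral}). A \emph{decomposition} $\lambda$ of $L$ is an unordered expression $c_1(L)=\gamma_1+\dots+\gamma_r$ with all $\gamma_a$ connected. Let $r_\gamma$ be the number of times $\gamma$ occurs. We attach to $\lambda$ a Laurent polynomial $F_\lambda$ and a polynomial $G_\lambda$ in a new variable $m$. On a K3 surface, put $G_\gamma:=[\E^m\Phi_0]_\gamma$ and
\[
F_\lambda:=\prod_\gamma\Sym^{r_\gamma}[\Phi]_\gamma,\qquad G_\lambda:=\prod_\gamma\frac{G_\gamma^{r_\gamma}}{r_\gamma!}.
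\]
On an Abelian surface, put $G_\gamma:=\mu m(\br t-\br w)[\E^m]_\gamma$ and
\[
F_\lambda:=\frac1{(\br s-\br w)^2}\sum_{\kappa\in\bigcap_aK(\gamma_a)}\ \prod_\gamma\Sym^{r_\gamma}\bigl[e\,\Pi(q^{\ord\kappa})\bigr]_\gamma,\qquad
G_\lambda:=\frac{g-1}{(\mu m)^2}\prod_\gamma\frac{G_\gamma^{r_\gamma}}{r_\gamma!}.
\]
Let $\sE$ be the shift $m\mapsto m+1$ on $\Q(w)[m]$, and $\sX:=w(1-\sE)(1-w^2\sE)^{-1}$. This operator kills constants and lowers positive degrees by exactly one.

\begin{thm}\label{thm:reduced}
Let $B\subset|L|$ be a general linear subsystem of codimension $k$, and suppose that its members are reduced. Then each $H^i(\cC_B^{[n]},\Q)$ is pure of weight $i$, and
\[
Z(B)=\sum_\lambda\frac{s^{\,r-1-h^1(L)}}{x^r}\Bigl((\sX^kG_\lambda)(0)+\Lambda_kF_\lambda\Bigr).
\]
The sum is over the decompositions of $L$, and $1/x$ is expanded in positive powers of $t$.
\end{thm}

One would like a formula for all $L$ and $k$. The following example, in which $L$ is nef, shows that there is none in terms of the Picard lattice and its curve classes.

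\begin{prop}\label{prop:example}
Let $S\to\PP^1$ be an elliptic K3 surface whose Picard group is generated by a section and the fibre class $f$. If $c$ is the number of cuspidal fibres, then $\chi(\cC^{[3]}_{|2f|})=1248-c$. Both $c=0$ and $c=12$ occur.
\end{prop}

\begin{rem}
The last hypothesis of Theorem~\ref{thm:jac} cannot be omitted either. For an Abelian surface with $L$ of type $(2,2)$ and $k=0$, Theorem~\ref{thm:complete} shows that the two sides differ by $12\br w(\br t-\br w)(\br{t^2}-\br{w^2})$. When $L$ is imprimitive and a transverse $B\ne|L|$ has nonreduced members, Lemma~\ref{lem:lef} still gives every coefficient of $F(M_B)$ other than that of $s^0$. We do not determine that coefficient.
\end{rem}

Several of the ideas used are borrowed. Recovering Hodge numbers from $\chi_{-y}$ and the Lefschetz theorem is Hirzebruch's method for complete intersections \cite{Hi}. The comparison of Hilbert schemes with Jacobians is due to Maulik--Yun and Migliorini--Shende for integral curves \cite{MY,MS}, and to Migliorini--Shende--Viviani for reduced curves \cite{MSV}. Section~\ref{sec:complete} follows the approach of Shen--Yin \cite{SY} and Green--Kim--Laza--Robles \cite{GKLR}, and the K3 case of Theorem~\ref{thm:complete} is essentially known from their work and \cite{KY}. The vanishing in \S\ref{ssec:jac} adapts the trivial quotients of obstruction bundles familiar from reduced curve counting \cite{MPT}. Hodge series of stacks of one-dimensional sheaves on these surfaces, with no condition on the support, are computed in \cite{DHKSV}.

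\section{Lefschetz arguments}

This section reduces the calculation of $F$ for a linear section to a $\chi_{-y}$ genus.

\subsection{The polynomial $F$}
The definition of $F$ applies equally to an eigenspace of a finite group fixing $\ell$, and to cohomology with coefficients in a rank one local system of finite order. We write $F(X)^\Gamma$ for the value on $\Gamma$-invariants. Viewing the strings as representations of $\mathfrak{sl}_2$, we see that $F$ is multiplicative in tensor products and takes graded symmetric powers to $\Sym^r$. It is constant in a smooth projective family in which $\ell$ is flat and of type $(1,1)$, since the kernels of the powers of $\ell$ are variations of Hodge structure.

For a projective morphism $\pi:X\to U$ of smooth varieties, write
\[
R\pi_*\Q[\dim X]\cong\bigoplus_iP_i[-i],
\]
with $P_i$ a pure Hodge module of weight $\dim X+i$ \cite{BBD,Sa}. Suppose $U$ is projective and $\ell$ is the pullback of an ample class $\oO(1)$. By hard Lefschetz for the $P_i$, the strings centred in degree $\dim X+i$ account for $H^*(U,P_i)$. Hence
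\begin{equation}\label{eq:perv}
F(X)=\sum_{i,j,p,q}(-1)^{p+q}h^{p,q}\bigl(H^j(U,P_i)\bigr)\,s^jt^iw^{p-q}.
\end{equation}

A smooth subvariety $B\subset U$ of codimension $k$ is transverse to $\pi$ exactly when $X_B=\pi^{-1}(B)$ is empty or smooth of codimension $k$. Every covector in the singular support of $R\pi_*\Q$ is annihilated by $d\pi^*$ at some point of $X$. So a transverse $B$ is noncharacteristic for the $P_i$, and the $P_i|_B[-k]$ are the corresponding Hodge modules for $X_B\to B$.

\begin{lem}\label{lem:lef}
Let $\pi:X\to\PP^N$ be a morphism from a smooth projective variety, invariant under a finite group $\Gamma$. If $B$ is a transverse linear subspace of codimension $k$, then
\[
F(X_B)^\Gamma=F(X_B)^\Gamma\big|_{s=w}+\Lambda_k\bigl(F(X)^\Gamma\bigr).
\]
\end{lem}

\begin{proof}
The complement of $B$ is covered by $k$ affine open sets. By Artin vanishing and Mayer--Vietoris, $H_c^j(\PP^N\setminus B,P_i)=0$ for $j\le-k$. Thus restriction gives equivariant isomorphisms of Hodge structures
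\[
H^{-a-k}(\PP^N,P_i)\cong H^{-a}(B,P_i|_B[-k]),\qquad a\ge1.
\]
By \eqref{eq:perv} and the symmetry $s\leftrightarrow s^{-1}$, the two sides of the assertion have the same coefficient of $s^a$ for all $a\ne0$. They also agree at $s=w$, so they are equal.
\end{proof}

\subsection{Twisted genera}\label{ssec:G}
For a complex $K$ of Hodge modules on a smooth variety $U$, let $\DR_yK=\sum_py^p[\gr^F_{-p}\DR K]$ in $K_0(U)[y^{\pm1}]$. This class commutes with proper direct images and external products, and $\DR_y\Q_U=\lambda_{-y}\Omega_U$; see \cite{Sa,BSY}. Put
\[
c(K):=\ch(\DR_yK)/\ch(\lambda_{-y}\Omega_U)\in A^*(U)\otimes\Q(y).
\]
For a single Hodge module, the expansion of $c(K)$ in $y^{-1}$ is, up to sign, the Hilbert series of $\gr^F$ of the underlying left $\mathcal D$-module. Noncharacteristic inverse image is given by the Tor-independent inverse image of each $\gr^F_p$ \cite[\S3.5]{Sa}. Therefore $c$ commutes with noncharacteristic inverse images.

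In the situation of \eqref{eq:perv} define, with $y=w^2$,
\[
G(X):=\sum_it^i(-w)^{-\dim X-i}\,\chi\bigl(U,\DR_yP_i\otimes\oO(-m)\bigr).
\]
This is a polynomial in $m$ of degree at most $\dim U$, and its value at $m=0$ is $F(X)|_{s=w}$. It is unchanged if $\pi$ is composed with a finite map compatible with $\oO(1)$. It is multiplicative in products, and by Riemann--Roch a finite \'etale base change multiplies it by the degree. For $B$ as in Lemma~\ref{lem:lef}, we have $[\oO_B]=(1-[\oO(-1)])^k$ and $\lambda_{-y}\Omega_{\PP^N}|_B=(1-y[\oO(-1)])^k\lambda_{-y}\Omega_B$. It follows that
\begin{equation}\label{eq:cut}
G(X_B)=\sX^kG(X).
\end{equation}

\section{Calculations for complete linear systems}\label{sec:complete}

We prove Theorem~\ref{thm:complete} by comparison with Hilbert schemes of elliptic surfaces.

For a connected class $\gamma$, let $D_\gamma$ be the scheme of effective divisors of class $\gamma$, and $\mM_\gamma\to D_\gamma$ the moduli space of all stable sheaves with $c_1=\gamma$. Both are smooth and projective, of dimensions $g(\gamma)$ and $2g(\gamma)$. Indeed, on a K3 surface connectedness gives $h^1(\gamma)=0$, so $D_\gamma=\PP^{g(\gamma)}$ and all its members are connected. On an Abelian surface, either $\gamma$ is ample and $D_\gamma$ is a projective bundle over a translate of $\widehat S$, or $\gamma$ is the class of an elliptic curve $E$ and $D_\gamma=S/E$.

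\subsection{A lemma on symplectic manifolds}

\begin{lem}\label{lem:llv}
Let $Y,Y'$ be irreducible holomorphic symplectic manifolds, with cohomology identified by parallel transport. Let a finite group $\Gamma$ act on this cohomology, through symplectic automorphisms both of $Y$ and of $Y'$, with $\dim H^2(Y)^\Gamma\ge5$. Let $\ell,\ell'$ be nonzero invariant classes, isotropic for the Beauville--Bogomolov form, of type $(1,1)$ on $Y$ and $Y'$ respectively. Then $F$ takes the same value on corresponding isotypic components of $(H^*(Y),\ell)$ and $(H^*(Y'),\ell')$.
\end{lem}

\begin{proof}
By \cite{LL,V}, the Lie algebra $\mathfrak{so}(H^2)$ acts on $H^*$ by derivations of degree zero, in a way determined by the ring structure. For either complex structure it contains the operator acting by $p-q$ on $H^{p,q}$. The subspace $V=H^2(Y,\C)^\Gamma$ is nondegenerate, and $\mathrm{Spin}(V)$ acts on $H^*(Y,\C)$ by ring automorphisms which commute with $\Gamma$. By Witt's theorem and $\dim V\ge5$, some element of $SO(V)$ carries $H^{2,0}(Y)$, $H^{0,2}(Y)$, $\ell$ to $H^{2,0}(Y')$, $H^{0,2}(Y')$, $\ell'$. A lift to $\mathrm{Spin}(V)$ conjugates one operator $p-q$ into the other. It is thus an equivariant bigraded isomorphism taking $\ell$ to $\ell'$.
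\end{proof}

Let $S_0$ be an elliptic K3 surface or a product of two elliptic curves, according to the type of $S$, and let $f$ be the fibre class. Inspection of the Jordan strings of $f$ gives $F(S_0)=e$. G\"ottsche and Soergel \cite{GSo} decompose the direct image of $\Q$ under $S_0^{[n]}\to\Sym^nS_0$. Up to the shifts and twists which centre each summand, they obtain
\begin{equation}\label{eq:GSo}
H^*(S_0^{[n]})\cong\bigoplus_{\sum ia_i=n}\ \bigotimes_i\Sym^{a_i}H^*(S_0).
\end{equation}
The class induced by $f$ comes from $\Sym^nS_0$. It acts on the right as the derivation given by $i\cdot f$ on the $i$th factor. For this class, then, $\sum_nF(S_0^{[n]})q^n=\Pi(q)$.

\subsection{K3 surfaces}
The Mukai vector $(0,c_1(L),1)$ is primitive, so $M_L$ is deformation equivalent to $S_0^{[g]}$ \cite{Y1,Y2}; see also \cite{Bo}. If $g=0$ it is a point. Otherwise $\ell\ne0$ and $\ell^{g+1}=0$, so $\ell$ is isotropic by the Fujiki relation. The same holds for the class induced by $f$. Lemma~\ref{lem:llv} with trivial $\Gamma$ gives $F(M_L)=\Coeff_{q^g}\Pi=[\Phi]_L$.

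\subsection{Abelian surfaces}
Let $\oO(1)$ on $D_\gamma$ be the divisor of curves through the origin. It is additive under sums of curves. For ample $L$ its pullback by the translation map $S\times|L|\to D_L$ is $L\boxtimes\oO(1)$, and for an elliptic class it has degree one; so it is always ample. We identify points $\kappa\in S$ with unitary characters of $\pi_1(\widehat S)$. Then $K(\gamma)$ consists of the characters trivial on $\phi_{\gamma*}\pi_1(S)$. Pulling back by the determinant gives a local system on $\mM_\gamma$, also written $\kappa$.

\begin{lem}\label{lem:twisted}
Let $\kappa$ have finite order. Then $F(\mM_\gamma,\kappa)=[e\,\Pi(q^{\ord\kappa})]_\gamma$ if $\kappa\in K(\gamma)$, and $H^*(\mM_\gamma,\kappa)=0$ otherwise.
\end{lem}

\begin{proof}
If $\gamma$ is the class of an elliptic curve, then $\mM_\gamma\cong S$, the class $\ell$ is $\gamma$, and the determinant is a translate of $\pm\phi_\gamma$. The claim follows.

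Let $\gamma$ be ample and $N=\gamma^2/2$. We use the following results of Yoshioka \cite[Thm.~0.1, \S4]{Y1}. The Albanese map of $\mM_\gamma$ takes values in $S\times\widehat S$ and has the determinant as second component. The manifold $\mM_\gamma$ deforms through projective manifolds to $S_0^{[N]}\times\widehat S_0$. The action of $S\times\widehat S$ by translation and tensor product covers an isogeny $\tau$ onto the Albanese variety. This isogeny is triangular, with diagonal entries $\pm\phi_\gamma$ and $\pm N\phi_\gamma^{-1}$, so it has degree $N^4$.

Let $Y$ be an Albanese fibre. Base change by $\tau$ gives a Galois cover $S\times\widehat S\times Y\to\mM_\gamma$, on which $\ell$ becomes $\gamma+\ell|_Y$. Let $\rho$ be a character of finite order of the fundamental group of the Albanese variety. If $\rho$ is nontrivial on the image of $\tau_*$, then $H^*(\mM_\gamma,\rho)=0$. Otherwise this space is $H^*(S\times\widehat S)\otimes H^*(Y)_\rho$, where the subscript denotes a monodromy eigenspace. The factors $S$ and $\widehat S$ contribute $(\br s-\br w)^2$ and $(\br t-\br w)^2$, so
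\begin{equation}\label{eq:MY}
F(\mM_\gamma,\rho)=e^2F(Y)_\rho .
\end{equation}

The Albanese maps are smooth throughout the deformation, since the canonical bundles are trivial. Hence $Y$, with its monodromy action, deforms to the generalized Kummer variety $Y'\subset S_0^{[N]}$, with the action of $S_0[N]$. For $N=1$ both are points. For $N\ge2$ the invariant part of $H^2$ has dimension $7$. The class $\ell|_Y$ and the class induced by $f$ on $Y'$ come from equivariant surjections to $\PP^{N-1}$, so they are nonzero, invariant and isotropic. Lemma~\ref{lem:llv} gives $F(Y)_\rho=F(Y')_\rho$.

Now let $\rho$ be a character of $S_0[N]$ of order $d$, viewed as a local system on $S_0$. The cover $S_0\times Y'\to S_0^{[N]}$ identifies $H^*(S_0)\otimes H^*(Y')_\rho$ with the cohomology of $S_0^{[N]}$ twisted by the pullback of $\rho$ under summation. Twisting replaces $H^*(S_0)$ in the $i$th factor of \eqref{eq:GSo} by $H^*(S_0,\rho^i)$, which vanishes unless $d\mid i$ (compare \cite{GSo,NW}). Therefore
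\[
e\,F(Y')_\rho=\Coeff_{q^N}\Pi(q^d).
\]
In particular $N^4$ characters occur in $H^*(Y)$. As $\deg\tau=N^4$, they are all the characters trivial on the image of $\tau_*$. The pullback of $\kappa$ has the same order as $\kappa$, and it is among these characters exactly when $\kappa\in K(\gamma)$. Now apply \eqref{eq:MY}.
\end{proof}

Translation defines a Galois cover $S\times M_L\to\mM_L$, pulled back from $\phi_L$. Thus
\[
(\br s-\br w)^2F(M_L)=\sum_{\kappa\in K(L)}F(\mM_L,\kappa).
\]
Together with Lemma~\ref{lem:twisted} this is the formula of Theorem~\ref{thm:complete}. For primitive $L$ we have $K(L)\cong(\Z/(g-1))^2$, which gives its last assertion. \qed

\section{Linear systems of reduced curves}

In this section we prove Theorems~\ref{thm:jac}, \ref{thm:smooth} and~\ref{thm:reduced}, in that order.

\subsection{The formula of Migliorini, Shende and Viviani}
Suppose the members of $B$ are reduced. Embed $S$ in a projective space so that $H^1(C,\oO(1))=0$ for all $C\in B$. The reduced, locally planar curves with this vanishing form a smooth open subset of the Hilbert scheme of the projective space, over which the universal family is versal. Let $\hH$ be the component containing $B$, and $j:B\to\hH$ the inclusion.

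Let $\iota_r:\hH_r\to\hH$ be the normalization of $\hH$ in the space of nodal curves with $r$ ordered smooth components. Its points are the curves with an ordered decomposition $C=C_1\cup\dots\cup C_r$ into connected subcurves without common components, and $\mathfrak S_r$ acts freely on it. Put $\nu=\sum_{a<b}C_a\cdot C_b$.

Locally $C$ has an equation $f_1\cdots f_r$, and the deformations preserving the decomposition are obtained by deforming the $f_a$ independently. Consequently $\hH_r$ is smooth, it is smooth over the product of the deformation spaces of the $C_a$, and $\iota_r$ is an immersion of codimension $\nu$. At a curve $C\subset S$ its normal space is $H^0(Q)$, where
\begin{equation}\label{eq:Q}
0\to\bigoplus_a\oO_{C_a}(C_a)\to\oO_C(C)\to Q\to0 .
\end{equation}
As $K_S$ is trivial, the first two terms are $\bigoplus_a\omega_{C_a}$ and $\omega_C$.

For a versal family of connected curves, let $\sI^i$ be the intersection complex, starting in degree zero, of the local system $\bigwedge^iH^1$ of the smooth fibres. We use two results of \cite[\S1]{MSV} on versal families of reduced, locally planar curves.
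\begin{enumerate}
\item[(i)] If the curves are connected, a relative fine compactified Jacobian has smooth total space, and the direct image of $\Q$ from it is $\bigoplus_i\sI^i[-i]$. This applies to the space of stable sheaves of rank one on every component.
\item[(ii)] The relative Hilbert scheme $\pi^{[n]}$ has smooth total space. Near $C$, the complex $R\pi^{[n]}_*\Q$ is a sum over the decompositions of $C$ into connected subcurves. Each summand is the intersection extension of $H^*\bigl((\bigsqcup_a C_a)^{[n-\nu]}\bigr)[-2\nu]$ from the locus where the $C_a$ have become smooth and transverse.
\end{enumerate}
We need (ii) globally and for Hodge modules, keeping track of permutations of the subcurves. Write $\LL=\Q(-1)[-2]$, and $\sI_a^i$ for the complex on $\hH_r$ attached to $C_a$. Let $\epsilon$ be the constant sheaf on $\hH_r$, with the transposition $(a,a+1)$ acting by $(-1)^{C_a\cdot C_{a+1}}$.

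\begin{lem}\label{lem:msv}
As complexes of Hodge modules on $\hH$,
\[
\bigoplus_nt^nR\pi^{[n]}_*\Q\;\cong\;\bigoplus_{r\ge1}\Biggl(\iota_{r*}\Bigl((t\LL)^\nu\,\epsilon\otimes\bigotimes_{a=1}^r\frac{\bigoplus_it^i\,\sI^i_a[-i]}{(1-t)(1-t\LL)}\Bigr)\Biggr)^{\mathfrak S_r}.
\]
\end{lem}

\begin{proof}
The tensor products on the right are locally smooth pullbacks of external products, hence are intersection complexes. So by (ii) both sides are sums of shifted pure Hodge modules whose strict supports are images of components of the $\hH_r$. It suffices to identify the variations of Hodge structure on each locus $T$ of nodal unions of $r$ smooth curves.

Near a point of $T$, let $u_1,\dots,u_\nu$ be smoothing parameters for the nodes, and let $\varphi$ be the composite of their vanishing cycle functors. It is the identity on modules supported on $T$. On a summand of (ii) belonging to a coarser decomposition, it gives the image of the product of the monodromy logarithms of the smoothed nodes. On $\bigwedge^\bullet H^1$ this product factors through multiplication by the wedge of the vanishing cycles. These cycles disconnect a connected curve, so they are linearly dependent and the product is zero. Thus $\varphi$ extracts exactly the part supported on $T$.

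We compute $\varphi$ upstairs, using the local description of the relative Hilbert scheme of a node \cite{R}. Where the ideal is principal at the $i$th node, $u_i$ is a coordinate. Elsewhere $u_i=a_ib_i$ is a product of two coordinates, which correspond to the two branches of the node. The coordinates for different nodes are independent. Hence the vanishing cycles have rank one and are supported on the ideals which are principal at no node. These ideals form $(\bigsqcup_a C_a)^{[n-\nu]}$. Each node contributes a factor $\LL$, with a generator which changes sign when the branches are exchanged.

The degree of $\LL$ is even, so permuting nodes introduces no sign. The monodromy on these vanishing cycles is trivial, so multiplying the $u_i$ by units has no effect. The local identifications therefore glue. On $\hH_r$ the ordering of the subcurves orders the branches at each node, and the resulting sign is $\epsilon$. Macdonald's formula for symmetric products of smooth curves completes the proof.
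\end{proof}

\subsection{A relation between moduli spaces}
For a decomposition $\lambda$ of $L$, order its parts and let
\[
D_\lambda\subset\prod_aD_{\gamma_a},\qquad M_\lambda\subset\prod_a\mM_{\gamma_a}
\]
be the loci where the sum of the curves lies in $|L|$. On a K3 surface these are the whole products. On an Abelian surface they are fibres of maps to a translate of $\widehat S$, on which $S$ acts compatibly and transitively. In both cases they are smooth.

Take $B$ general. Then the preimages $D_{\lambda,B}$ and $M_{\lambda,B}$ of $B$ are empty or smooth of codimension $k$. The group $\Aut\lambda=\prod_\gamma\mathfrak S_{r_\gamma}$ acts freely on them, because the members of $B$ are reduced. By \eqref{eq:Q}, the fibre product $B\times_\hH\hH_r$ has the same points and tangent spaces as the disjoint union of the $D_{\lambda,B}$ over all ordered decompositions with $r$ parts, so it is this union. From $g-1=\nu+\sum_a(g(\gamma_a)-1)$ we obtain
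\begin{equation}\label{eq:dim}
\dim D_{\lambda,B}=\delta-\nu+r-1-h^1(L).
\end{equation}

\begin{prop}\label{prop:relation}
For $B$ general with reduced members, $H^*(\cC_B^{[n]},\Q)$ is pure, and
\[
Z(B)=\sum_\lambda s^{\,r-1-h^1(L)}x^{-r}\,F(M_{\lambda,B})^{\Aut\lambda}.
\]
\end{prop}

\begin{proof}
The fibre product over $\hH_r$ of the compactified Jacobians of the $C_a$ is smooth, and by (i) its direct image is $\bigotimes_a\bigoplus_i\sI_a^i[-i]$. Its restriction to $D_{\lambda,B}$ is the smooth variety $M_{\lambda,B}$, so this restriction is transverse. Hence the modules $P_i$ for $M_{\lambda,B}\to D_{\lambda,B}$ are the sums of the restrictions of
\[
\bigotimes_a\sI_a^{i_a}\,[\dim D_{\lambda,B}],\qquad\text{where }\sum_a(i_a-g(\gamma_a))=i.
\]
Restrict Lemma~\ref{lem:msv} to $B$ and take cohomology. Each term is a summand of some $H^*(M_{\lambda,B})$ tensored with a power of $\LL$, which proves purity. The intersection form of $S$ is even, so $\Aut\lambda$ acts trivially on $\epsilon$.

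To obtain $Z(B)$ we record the weight by $s$, replace $t$ by $t/s$, and multiply by $t^{1-g}s^{-\delta}$. Since $(1-t/s)(1-ts)=tx$, formula \eqref{eq:perv} shows that $\lambda$ contributes
\[
s^{\,\nu-\delta+\dim D_{\lambda,B}}\,x^{-r}F(M_{\lambda,B})^{\Aut\lambda}.
\]
Now use \eqref{eq:dim}.
\end{proof}

\subsection{Compactified Jacobians}\label{ssec:jac}

\begin{proof}[Proof of Theorem~\ref{thm:jac}]
By Lemma~\ref{lem:lef} we must show that
\begin{equation}\label{eq:goal}
F(M_B)|_{s=w}=[\X^k\Phi_0]_L.
\end{equation}
The left side is deformation invariant, so we may take $B$ general. If $L$ is ample and primitive, deform $(S,L)$ to a surface whose N\'eron--Severi group is generated by $L$. The $M_L$ form a smooth projective family and transversality is an open condition. We may therefore assume in all cases that the members of $B$ are reduced. They are connected, so $\hH_1=\hH$.

Apply to both sides of Lemma~\ref{lem:msv} the additive function
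\[
\theta(K):=\int_Bj^*c(K)\,\ch(\lambda_{-y}\Omega_B)\td(B).
\]

\emph{The left side.} The map $\pi^{[n]}$ has smooth source and fibres of dimension $n$, so it is flat. The class $c(R\pi^{[n]}_*\Q)$ is the Chern character of the direct image of $\lambda_{-y}$ of the relative cotangent complex. By flatness, this description commutes with restriction to $B$. There $\cC_B^{[n]}$ is cut out by a regular section of $L^{[n]}\boxtimes\oO(1)$, so the class of its cotangent complex is the virtual cotangent bundle. Hence $\theta(R\pi_*^{[n]}\Q)=\chi^{\mathrm{vir}}_{-y}(\cC_B^{[n]})$.

\emph{The term $r=1$.} As $M_B$ is smooth of dimension $g+\delta$, statement (i) shows that $j$ is noncharacteristic for the $\sI^i$. So $\theta(\sI^i)$ is the $\chi_{-y}$ genus of $H^*(B,j^*\sI^i)$. After the normalization used in Proposition~\ref{prop:relation}, this term gives $F(M_B)|_{s=w}/(\br t-\br w)$.

\emph{The terms $r\ge2$.} By Grothendieck--Riemann--Roch, the class $c$ of such a term has the form $\iota_{r*}\alpha$. The scheme $B\times_\hH\hH_r$ is smooth. So by \cite[Thms.~6.2, 6.3]{F}, the class $j^*\iota_{r*}\alpha$ is the direct image of $\alpha$ times the top Chern class of the excess bundle. This bundle has fibres $\mathrm{coker}(T_B\to H^0(Q))$. The map from $T_B$ factors through $H^0(\oO_C(C))$. Hence the connecting homomorphism of \eqref{eq:Q} induces a surjection from the excess bundle onto the bundle with fibres
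\[
\ker\Bigl(\bigoplus_aH^1(\omega_{C_a})\to H^1(\omega_C)\Bigr).
\]
The trace maps trivialize the latter bundle, which has rank $r-1>0$. The top Chern class therefore vanishes, and these terms contribute nothing.

Comparing with \eqref{eq:GS} gives \eqref{eq:goal}.
\end{proof}

\subsection{Smooth Hilbert schemes}

\begin{lem}\label{lem:integral}
Let $L$ be ample and $B\subset|L|$ arbitrary. All the $\cC_B^{[n]}$ are smooth if and only if the members of $B$ are integral and $B$ is transverse to $\pi$.
\end{lem}

\begin{proof}
For a family of integral planar curves, smoothness of all relative Hilbert schemes is equivalent to smoothness of the relative compactified Jacobian \cite[\S\S1--2]{MS}. It remains to exclude a nonintegral member $C$.

Suppose $Z$ has length $n$, the equation of $C$ lies in $I_Z^2$, and $C^{[n]}$ has dimension $n$ at $Z$. Then $\cC_B^{[n]}$ has dimension at most $n+\delta$ at $(Z,C)$, and its tangent space is $T_ZS^{[n]}\oplus\ker(T_B\to H^0(L|_Z))$. So smoothness forces $T_B\to H^0(L|_Z)$ to be surjective. If $C$ is nonreduced, this fails for $\delta+1$ distinct points of a multiple component. If $C=C_1+C_2$ is reduced, it fails for $Z=C_1\cap C_2$. Indeed $L|_Z$ is then the sheaf $Q$ of \eqref{eq:Q}, and the connecting homomorphism is nonzero because $h^1(\omega_C)=1$.
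\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The members of $B$ are integral and the $\cC_B^{[n]}$ are smooth, so every summand of $R\pi^{[n]}_*\Q$ on $B$ has full support \cite[Thm.~1]{MS}. Macdonald's formula then gives $xZ(B)=F(M_B)$, as in Proposition~\ref{prop:relation}. By Theorem~\ref{thm:jac} it remains to check that $\Lambda_kF(M_L)=[\Lambda_k\Phi]_L$.

This is immediate from Theorem~\ref{thm:complete} unless $S$ is Abelian and $c_1(L)=d\gamma$ with $d\ge2$. In that case the sums of curves of classes $\gamma$ and $(d-1)\gamma$ form a closed subset of $|L|$ of dimension $(1+(d-1)^2)\gamma^2/2\ge(g-1)/2$. Since $B$ misses it, $k>(g-1)/2$. But $F(M_L)-[\Phi]_L$ involves only the series $\Pi(q^b)$ with $b\ge2$. Its degree in $s$ is therefore less than $(g-1)/2$, and $\Lambda_k$ annihilates it.
\end{proof}

\subsection{Singular Hilbert schemes}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
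We evaluate the terms of Proposition~\ref{prop:relation}. As $\Aut\lambda$ acts freely on $D_{\lambda,B}$, Lemma~\ref{lem:lef} and \S\ref{ssec:G} give
\[
F(M_{\lambda,B})^{\Aut\lambda}=\frac{\bigl(\sX^kG(M_\lambda)\bigr)(0)}{|\Aut\lambda|}+\Lambda_k\bigl(F(M_\lambda)^{\Aut\lambda}\bigr).
\]
On a K3 surface, $F(M_\lambda)^{\Aut\lambda}=F_\lambda$ by the K\"unneth formula and Theorem~\ref{thm:complete}, and $G(M_\lambda)=\prod_aG(\mM_{\gamma_a})$.

On an Abelian surface we use the translation cover $S\times M_\lambda\to\prod_a\mM_{\gamma_a}$. It is pulled back from $\phi_L$, has degree $(g-1)^2$, and is equivariant for $\Aut\lambda$ acting trivially on $S$. Decomposing its cohomology by characters and applying Lemma~\ref{lem:twisted}, we find again $F(M_\lambda)^{\Aut\lambda}=F_\lambda$. The identity map of $S$, polarized by $L$, has $G=(g-1)(\mu m)^2$. So
\begin{equation}\label{eq:Gab}
G(M_\lambda)=\frac{g-1}{(\mu m)^2}\prod_aG(\mM_{\gamma_a}).
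\end{equation}

It remains to replace $G(\mM_\gamma)$ by $G_\gamma$. Both have degree at most $\dim D_\gamma$ in $m$. Let $d_\gamma$ be the dimension of the nonreduced locus in $D_\gamma$, with $d_\gamma=-\infty$ if it is empty. We claim that
\begin{equation}\label{eq:error}
\deg\bigl(G(\mM_\gamma)-G_\gamma\bigr)\le d_\gamma .
\end{equation}
On a K3 surface, a general subsystem of codimension $i>d_\gamma$ has only reduced members. By \eqref{eq:cut} and \eqref{eq:goal}, both $\sX^iG(\mM_\gamma)$ and $\sX^iG_\gamma$ then take the value $[\X^i\Phi_0]_\gamma$ at $m=0$. This proves \eqref{eq:error}, since $\sX^i$ sends a polynomial of degree $i$ to a nonzero constant. For an ample class on an Abelian surface, apply the same argument to a linear system in $D_\gamma$ and the polynomial $[\E^m\Phi_0]_\gamma$. Multiply the result by $(\mu m)^2/(g(\gamma)-1)$, and use \eqref{eq:phi0} and the case $r=1$ of \eqref{eq:Gab}. For an elliptic class, both polynomials equal $\mu m(\br t-\br w)$.

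By \eqref{eq:error}, the degree of $G(M_\lambda)/|\Aut\lambda|-G_\lambda$ is at most the dimension of the locus in $D_\lambda$ where some $C_a$ is nonreduced. This locus maps finitely onto a closed subset of $|L|$ disjoint from $B$, so its dimension is less than $k$. The difference is therefore annihilated by $\sX^k$.
\end{proof}

\section{A linear system with nonreduced members}

We finish with the proof of Proposition~\ref{prop:example}. A very general Weierstrass K3 surface has Picard rank two and $c=0$. A very general surface $Y^2=X^3+b(u)$ with $\deg b=12$ also has Picard rank two \cite{AS}, and it has $c=12$.

All fibres $E$ are integral. Their Euler numbers are $0,1,2$ in the smooth, nodal and cuspidal cases, so $\sum_E\chi(E)=24$ and $\sum_E\chi(E)^2=24+2c$. The Abel--Jacobi map gives $\chi(E^{[n]})=n\chi(E)$ for $n\ge1$.

At a smooth point of $E$, the punctual Hilbert schemes of $2E$ have Euler numbers $1,1,2,2$ in lengths $0,\dots,3$, as one sees by counting monomial ideals. At a singular point the equation of $2E$ vanishes to order four, and the numbers are $1,1,2,3$. Hence $\chi((2E)^{[3]})=0,3,9$ in the three cases, and this exceeds $\chi(E^{[3]})$ by $0,0,3$.

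The fibre of $\cC^{[3]}_{|2f|}\to S^{[3]}$ over $Z$ is a line, a point or empty, according as the scheme-theoretic image of $Z$ in $\PP^1$ has length $1$, $2$ or $3$. The locus of length $1$ has Euler number $\sum_E3\chi(E)=72$. The locus where the image is two distinct points has Euler number $48\cdot24-2\sum_E\chi(E)^2=1104-4c$. The locus where it is a double point has Euler number $3c$. Altogether
\[
\chi(\cC^{[3]}_{|2f|})=2\cdot72+(1104-4c)+3c=1248-c,
\]
as claimed. \qed

\end{document}
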